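\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\P}{\mathop{\mathbb{P}}\nolimits}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\DRev}{DRev}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainresult}{Main result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofsketch}{\begin{proof}[Proof sketch]}{\end{proof}}

\title{An Asymptotically Tight Bound for Deterministic Auctions with
Correlated Bidders via Nested Equal-Revenue Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fraction of the optimal randomized revenue that a deterministic
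truthful auction can guarantee when bidders have correlated values. For $k$
identical units, we prove that this fraction converges to exactly $1-1/e$ as
$k$ grows. The best previous guarantee was $1/2$. For a single item, we improve
the upper bound from $13/14$ to $19/26$. Our hard instances nest truncated
equal-revenue distributions recursively and hide their optimal prices in small
perturbations of the other bidders' values. The matching auction is the
lookahead auction applied to rescaled bids.
\end{abstract}

\section{Introduction}\label{sec:intro}

A seller has $k$ identical units, and each of $n$ bidders wants one of them.
The bidders' values are private and follow a known joint distribution. If the
values are independent, a deterministic auction maximizes revenue, as
Myerson~\cite{Mye81} showed. Correlation changes this conclusion. Under
dominant-strategy truthfulness and ex post individual rationality, the optimal
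randomized auction solves a linear program~\cite{DFK11}. The optimal
deterministic auction solves the corresponding integer program, which is
NP-hard already for three bidders~\cite{PP15}. How much revenue does the seller
give up by insisting on a deterministic rule?

Dobzinski, Fu, and Kleinberg~\cite{DFK11} posed this question for a single item
and left the size of the gap open. We study it for every supply $k$. Writing
$\DRev$ and $\Rev$ for the optimal deterministic and randomized revenues, let
\[
  \rho_k:=\inf\frac{\DRev}{\Rev},
\]
with the infimum taken over all numbers of bidders and all finitely supported
priors. A lottery over deterministic auctions earns no more than its best
member. Thus $\rho_k$ also compares universal truthfulness with truthfulness in
expectation.

The known hard instances concern one item and exhibit small losses. Dobzinski
et al.~\cite{DFK11} proved that there is no loss with two bidders, and found a
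three-bidder instance with ratio about $0.999$. Caragiannis, Kaklamanis, and
Kyropoulou~\cite{CKK16} improved this to $\rho_1\le13/14\approx0.929$.

The known guarantees are much lower. Ronen's lookahead auction~\cite{Ron01}
earns half of the optimal revenue, for any number of units and more generally
under matroid constraints~\cite{CFK14}. For one item, Dobzinski et al.\ proved
$\rho_1\ge3/5$, and Chen, Hu, Lu, and Wang~\cite{CHLW11} proved
$\rho_1\ge\sqrt e/(1+\sqrt e)\approx0.622$. Both results use the absence of a
gap for two bidders. For $k\ge2$, we know of no earlier guarantee above $1/2$.

\subsection{Our result}

We determine the gap in the limit of large supply and give explicit bounds for
every $k$.

\begin{mainresult}
For every $k\ge1$,
\[
  \frac{k}{k+1}\bigl(1-e^{-1-1/k}\bigr)\le\rho_k\le
  \min\left\{\frac{8k^2+9k+2}{12k^2+12k+2},\;
  1-\frac1e+O(k^{-1/2})\right\}.
\]
In particular,
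\[
  \lim_{k\to\infty}\rho_k=1-\frac1e,\qquad \rho_1\le\frac{19}{26}.
\]
\end{mainresult}

The lower bound exceeds $1/2$ for every $k\ge2$. Like Ronen's auction, the
auction behind it consults only one conditional distribution for each bidder
who receives an offer. For a single item, our upper bound and the guarantee
of~\cite{CHLW11} give
\[
  0.622<\rho_1<0.731.
\]
The ratio $19/26$ is approached with four bidders, and $16/21$ is approached
with three. We do not determine $\rho_k$ for any fixed $k$; in particular, the
exact single-item constant remains open.

\subsection{Overview of the construction}

Our hard instances share some features with those of Shang and Chen~\cite{SC26} for the
random-offerer mechanism in bilateral trade. They observe that the top atom of a
distribution remains an optimal price when the other mass is rearranged beneath
its equal-revenue curve. They also nest hyperbolic layers recursively, so that
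the losses at different scales add up. We too use equal-revenue layers. Starting with a
hyperbolic value distribution and working down from the top, we turn part of
each value level into the top atom of a new layer. The rest of that level is
placed beneath the equal-revenue curves of the earlier layers. We call the top
value of a layer its \emph{cap}. Revenue can then be charged entirely to bidders
whose values equal their caps.

Two further steps make these caps useful only to a randomized auction. First, we
encode each bidder's cap in small perturbations of the other values. At every
bid profile, at most $k+1$ bidders reach their caps, so each can be served with
probability $k/(k+1)$. Second, we superimpose many randomly shifted copies of
the instance. They are sparse enough to preserve the bound $k+1$, but dense
enough to create many conflicts among exactly $k+1$ bidders. To avoid these
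conflicts, a deterministic auction must in effect reserve its units for $k$
bidders before learning who is at a cap. The second step follows the use of
hypergraph containers by Balogh and Solymosi~\cite{BS18} in discrete geometry.

Section~\ref{sec:model} defines the model and the templates from which our
instances are built. Section~\ref{sec:simple} computes two templates.
Section~\ref{sec:hard} converts templates into hard instances, analyzes the
matching auction, and proves the main result. The remaining proofs are in
Appendix~\ref{sec:proofs}.

\section{Model}\label{sec:model}

\subsection{Multi-unit auctions}

Bidder $i$ has quasilinear utility and a value in a finite set
$V_i\subset(0,\infty)$. The prior $\mu$ is a distribution on $\prod_iV_i$.
Normalization does not affect revenue ratios, so we allow any nonzero finite
measure. Throughout,
\[
  \beta:=\frac{k}{k+1}.
\]

An auction assigns to each profile $v$ winning probabilities $x_i(v)\in[0,1]$
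with $\sum_ix_i(v)\le k$, and expected payments $p_i(v)$. We require that, for
every $v_{-i}$, truthful bidding maximizes bidder $i$'s expected utility and
makes it nonnegative. The auction is \emph{deterministic} if every $x_i(v)$ is
$0$ or $1$. The largest expected total payment is $\Rev$ over all auctions and
$\DRev$ over deterministic ones.

As in~\cite{DFK11}, these requirements apply to all profiles, including those of
probability zero. Adding values of probability zero to $V_i$ changes neither
optimum. Indeed, an auction extends by rounding bids down, while a bid below
the old minimum is treated as that minimum and is not served.

\subsection{Lines and posted prices}

A \emph{line of bidder $i$} is a set of profiles obtained by fixing $v_{-i}$.
By the standard characterization of truthfulness~\cite{Mye81}, an allocation
rule is implementable exactly when each $x_i$ is nondecreasing on each line of
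bidder $i$. The largest payments implementing it are
\begin{equation}\label{eq:payment}
  p_i(v)=\sum_{t\in V_i,\ t\le v_i}
  t\bigl[x_i(t,v_{-i})-x_i(t^-,v_{-i})\bigr]\le v_ix_i(v),
\end{equation}
where $t^-$ precedes $t$ in $V_i$, and $x_i=0$ below $\min V_i$. We always use
these payments. Thus an auction posts a random price on each line, and a
deterministic auction posts a single price. The price may be infinite.

\subsection{Templates and the construction objective}

A template describes a hard instance before its values are perturbed.

\begin{definition}\label{def:template}
Let $n\ge\max\{3,k+1\}$. A \emph{template} consists of a random vector
$X\in[1,\infty)^n$ and nonnegative integrable functions $\Phi(X)$, $a_i(X)$, and
$b_i(X_{-i})$. Almost surely, they must satisfy
\begin{equation}\label{eq:T1}
  a_i\le1,\qquad \sum_i a_i\le k+1,\qquad a_iX_i\le\Phi,
\end{equation}
and, for every $i$ and $t\ge1$,
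\begin{equation}\label{eq:T2}
  t\,\P(X_i\ge t\mid X_{-i})\le
  b_i+\E\bigl[a_iX_i\one_{\{X_i\ge t\}}\mid X_{-i}\bigr].
\end{equation}
Put $B=\sum_i\E[b_i]$ and $H=\sum_i\E[a_iX_i]$, and assume $H>0$. The
\emph{ratio} of the template is
\begin{equation}\label{eq:ratio}
  \frac{B+k\E[\Phi]}{B+\beta H}.
\end{equation}
\end{definition}

Here $a_i$ will be the probability that bidder $i$ is at her cap, and $B$ will
bound the revenue from rare, very high values. A randomized auction will earn
$\beta H$ from bidders at their caps. A unit reserved for bidder $i$ without
knowledge of her cap earns only $a_iX_i\le\Phi$.
Proposition~\ref{prop:lift} makes this interpretation rigorous: the ratio of any
template is an upper bound on $\rho_k$. We therefore look for templates with a
small ratio.

\section{A simple distribution}\label{sec:simple}

\subsection{Independent hyperbolic values}

Fix $0<\zeta<1$, and let the $X_i$ be independent with
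\[
  \P(X_i\ge t)=\frac{1-\zeta}{t-\zeta}\qquad(t\ge1).
\]
This distribution satisfies
\begin{equation}\label{eq:hyperbolic}
  t\,\P(X_i\ge t)=1-\zeta+\zeta\,\P(X_i\ge t).
\end{equation}
Hence~\eqref{eq:T2} is an equality for $a_i=\zeta/X_i$ and $b_i=1-\zeta$. Only
the bound on $\sum_ia_i$ needs attention.

\begin{lemma}\label{lem:large}
For fixed $\zeta$ and large $k$, there is a template with ratio
\[
  1+(1-\zeta)\log(1-\zeta)+O(k^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let
\[
  \alpha:=\E[\zeta/X_i]
  =\zeta\int_0^1\left(1-\frac{(1-\zeta)s}{1-\zeta s}\right)ds
  =1+\frac{1-\zeta}{\zeta}\log(1-\zeta)\in(0,1).
\]
Take $n=\lfloor k/\alpha\rfloor$, $T=\sum_i\zeta/X_i$, and
$\theta=\min\{1,k/T\}$. Define
\[
  \Phi=\theta\zeta,\qquad a_i=\Phi/X_i,\qquad
  b_i=1-\zeta+\zeta\E[1-\theta\mid X_{-i}].
\]
Then~\eqref{eq:T1} holds, and~\eqref{eq:T2} follows
from~\eqref{eq:hyperbolic}. Since $\E[T]\le k$ and $\operatorname{Var}(T)\le n$,
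\[
  \E[1-\theta]\le\frac{\E[(T-k)_+]}{k}\le\frac{\sqrt n}{k}.
\]
Consequently, $B$, $k\E[\Phi]$, and $\beta H$ equal $n(1-\zeta)$, $k\zeta$, and
$n\zeta$, respectively, up to errors $O(\sqrt k)$. The ratio is
$1-\zeta+\alpha\zeta+O(k^{-1/2})$, as claimed.
\end{proof}

\subsection{A recurrence for small supply}

When $k$ is small, the fluctuations of $T$ are costly. We avoid them by
expanding the hyperbolic density in powers of $\zeta$ and keeping one
coefficient. In the variables $w_i=1/X_i$, the density is proportional to
\[
  \prod_{i=1}^n(1-\zeta w_i)^{-2}=:\sum_{d\ge0}\psi_d(w)\,\zeta^d.
\]
The coefficients obey the recurrence
\[
  \psi_d(w_1,\dots,w_n)
  =\sum_{j=0}^d(j+1)w_n^j\,\psi_{d-j}(w_1,\dots,w_{n-1}).
\]

\begin{lemma}\label{lem:small}
Let $n\ge\max\{3,k+1\}$ and $d\ge1$ satisfy $nd\le(k+1)(2n+d-1)$. There is an
$n$-bidder template with ratio
\[
  \frac{n(n-1)+kd}{n(n-1)+\beta nd}.
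\]
\end{lemma}

\begin{proof}
Draw $w\in(0,1]^n$ with density proportional to $\psi_d$, and set
\[
  X_i=\frac1{w_i},\qquad \Phi=\frac{\psi_{d-1}}{\psi_d},\qquad a_i=w_i\Phi,
  \qquad b_i=\frac{\psi_d|_{w_i=0}}{\int_0^1\psi_d\,dw_i}.
\]
Because $\int_0^s(1-\zeta w)^{-2}dw=s/(1-\zeta s)$, comparing coefficients of
$\zeta^d$ gives
\[
  \frac1s\int_0^s\psi_d\,dw_i=\psi_d|_{w_i=0}+\int_0^s\psi_{d-1}\,dw_i.
\]
This is~\eqref{eq:T2}, with equality, at $t=1/s$.

Next, $\psi_d-w_i\psi_{d-1}$ is a coefficient of
$(1-\zeta w_i)\prod_j(1-\zeta w_j)^{-2}$. It is nonnegative, so $a_i\le1$.
To bound the sum, draw $(D_1,\dots,D_{2n})$ uniformly from the probability
simplex and put $Y=\sum_i(D_{2i-1}+D_{2i})w_i$. The moment formula
\[
  \E\prod_jD_j^{e_j}=\frac{(2n-1)!\,\prod_je_j!}{(2n-1+\sum_je_j)!}
\]
gives $\psi_d(w)=\binom{2n+d-1}{d}\E[Y^d]$. As $Y\ge0$, we have
$\E[Y^d]\ge\E[Y]\E[Y^{d-1}]$. Also, $\E[Y]=\sum_iw_i/n$. Therefore
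\[
  \sum_ia_i=\frac{\psi_{d-1}}{\psi_d}\sum_iw_i\le\frac{nd}{2n+d-1}\le k+1.
\]

Finally, $\int_0^1(1-\zeta w)^{-2}dw=(1-\zeta)^{-1}$ yields
\[
  \int\psi_{d-1}\,dw=\binom{n+d-2}{d-1},\qquad
  \int\psi_d|_{w_i=0}\,dw_{-i}=\binom{n+d-2}{d}.
\]
Thus $B=n(n-1)\E[\Phi]/d$ and $H=n\E[\Phi]$. Substitution
in~\eqref{eq:ratio} completes the proof.
\end{proof}

A template is not yet a hard instance. In Lemma~\ref{lem:large}, for example,
the values are independent and there is no gap at all. The next section
introduces the correlation that creates the gap.

\section{Recursive hard instances and the final constant}\label{sec:hard}

\subsection{The hard prior}

We first make the values discrete by moving them down to a grid.

\begin{lemma}\label{lem:finite}
The ratio of any template is a limit of ratios of templates with the same number
of bidders whose values lie in a finite set.
\end{lemma}

The proof is in Appendix~\ref{app:finite}. For the construction, fix a template
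with values in a finite set $V$. We call the elements of $V$ \emph{levels}.

\subsubsection{Nested equal-revenue layers}

For $c\in V$, define
\begin{align*}
  R_i(c,v_{-i})&=c\,a_i(c,v_{-i})\,\P\bigl(X=(c,v_{-i})\bigr),\\
  R_i(\infty,v_{-i})&=b_i(v_{-i})\,\P(X_{-i}=v_{-i}).
\end{align*}

\begin{lemma}\label{lem:caps}
There are caps $C_i\in V\cup\{\infty\}$, jointly distributed with $X$, such that:
\begin{enumerate}
\item[(a)] $X_i\le C_i$ for all $i$, equality holds for at most $k+1$ bidders,
and $\P(C_i=X_i\mid X)=a_i(X)$;
\item[(b)] for all $i$, $v_{-i}$, $c$, and $t\in V$,
\[
  t\,\P(X_i\ge t,\ X_{-i}=v_{-i},\ C_i=c)\le R_i(c,v_{-i}),
\]
with equality when $t=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and $v_{-i}$, and omit them from the notation. Write
$f(t)=\P(X=(t,v_{-i}))$. We divide these masses among the caps recursively,
from the highest level to the lowest.

On reaching level $t$, let $m_c$ be the mass already given to cap $c>t$, where
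$c=\infty$ is included. By induction, $m_c\le R(c)/t$. Give mass $a(t)f(t)$ to
the new cap $t$. By~\eqref{eq:T2}, the total room beneath the equal-revenue
curves of the older caps is
\[
  \sum_{c>t}\left(\frac{R(c)}t-m_c\right)
  =\frac1t\sum_{c>t}R(c)-\sum_{t'>t}f(t')
  \ge f(t)-\frac{R(t)}t=(1-a(t))f(t).
\]
So the remaining mass at level $t$ can be divided among the older caps while
keeping $m_c\le R(c)/t$. This defines the law of $(X,C_i)$ and proves (b).

It remains to couple the bidders. The polytope
$\{a\in[0,1]^n:\sum_ia_i\le k+1\}$ has integral vertices. Given $X$, we can
therefore draw a set $I$ of size at most $k+1$ that contains each $i$ with
probability $a_i(X)$. Put $C_i=X_i$ for $i\in I$. For $i\notin I$, draw $C_i$
from its law given $X$ and $C_i>X_i$.
\end{proof}

\subsubsection{Encoding the caps}

We now give each bidder a label $z_i$ in addition to her level. Labels will
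become small perturbations of values. Sensitive dependence on the other bids was
also used for hardness by Ronen and Saberi~\cite{RS02}. A line of bidder $i$ now
fixes the levels and labels of all other bidders. It is \emph{active} if it has
positive probability.

\begin{lemma}\label{lem:labels}
There are finite label sets $Z_i$, a distribution $\nu$ on
$\prod_i(V\times Z_i)$, and a cap $c(\ell)$ and number $\kappa(\ell)>0$ for each
active line $\ell$, with the following properties.
\begin{enumerate}
\item[(a)] If $\ell$ is an active line of bidder $i$ with other levels $v_{-i}$,
its mass at level $t$ is
\[
  \kappa(\ell)\,\P(X_i=t,\ X_{-i}=v_{-i},\ C_i=c(\ell)).
\]
Whenever $\P(X_{-i}=v_{-i},C_i=c)>0$, the numbers $\kappa(\ell)$ of the active
lines with data $(i,v_{-i},c)$ sum to $1$.
\item[(b)] At every profile $(v,z)$, including those of probability zero, at most
$k+1$ bidders $i$ have an active line through $(v,z)$ with cap at most $v_i$.
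\end{enumerate}
\end{lemma}

\begin{proofsketch}
Distribute additive secret shares of $C_i$ among the bidders other than $i$. This
gives (a), and it gives (b) on the support. Then add parity checks that prevent
three active lines from meeting above a profile outside the support. These
checks leave the conditional distribution of levels on each active line
unchanged. Appendix~\ref{app:labels} gives the full proof.
\end{proofsketch}

Give an active line the \emph{weight}
$r(\ell)=\kappa(\ell)R_i(c(\ell),v_{-i})$. By Lemma~\ref{lem:caps}, the line has
no mass above its cap, and every price in $V$ earns at most $r(\ell)$ on it. A
finite cap, used as a price, earns exactly $r(\ell)$.

The lines with finite caps have total weight $H$. Those with infinite caps have
total weight $B_0\le B$. If $\mathcal E_i(v)$ is the set of active lines of
bidder $i$ with other levels $v_{-i}$ and cap $v_i$, then
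\begin{equation}\label{eq:weights}
  \sum_{\ell\in\mathcal E_i(v)}r(\ell)=v_ia_i(v)\P(X=v)\le\Phi(v)\P(X=v).
\end{equation}

\subsubsection{Superimposing shifted copies}

For large $m$, regard each $Z_i$ as a subset of $\mathbb Z_m$. Let
$Z=\prod_iZ_i$, and let $\mathcal L$ be the set of axis-parallel lines in
$\mathbb Z_m^n$ that meet $Z$. The sizes of $Z$ and $\mathcal L$ do not depend on
$m$. Since $Z$ is a product set, two distinct lines of $\mathcal L$ can meet only
in $Z$.

\begin{lemma}\label{lem:shifts}
For every $\delta>0$ and all sufficiently large $m$, there is a nonempty set of
shifts $\Gamma\subseteq\mathbb Z_m^n$ such that:
\begin{enumerate}
\item[(a)] for distinct $g,g'\in\Gamma$, no line of $\mathcal L+g$ meets $Z+g'$;
\item[(b)] each point lies on a line of $\mathcal L+g$ for at most $k+1$ shifts
$g\in\Gamma$;
\item[(c)] for every set $A$ of axis-parallel lines with no $k+1$ through a
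common point, there are $y_1,\dots,y_n\ge0$ with $\sum_iy_i\le k+\delta$ such
that every $\lambda\in\mathcal L$ of direction $i$ satisfies
\[
  |\{g\in\Gamma:\lambda+g\in A\}|\le y_i|\Gamma|.
\]
\end{enumerate}
\end{lemma}

\begin{proofsketch}
Take about $m^{n-1-\gamma}$ random shifts, where $1/(k+1)<\gamma<1/k$. The lower
bound on $\gamma$ makes violations of (a) and (b) rare enough to delete. The
upper bound permits a union bound over the containers for $A$, which gives (c).
Appendix~\ref{app:shifts} gives the full proof.
\end{proofsketch}

Choose an integer $L$ so large that, with $\delta=1/L$, the intervals
$[t,(1+\delta)t)$ for $t\in V$ are disjoint. Take $m$ and $\Gamma$ from
Lemma~\ref{lem:shifts}. Represent a level $t$, a \emph{sublevel}
$s\in\{1,\dots,L\}$, and a label $z\in\{0,\dots,m-1\}$ by the value
\[
  t\left(1+\delta\,\frac{(s-1)m+z}{Lm}\right).
\]
These values increase in the lexicographic order of $(t,s,z)$. Each bidder also
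has one further possible value $M>2\max V$.

\begin{definition}[Hard prior]\label{def:prior}
Independently draw $(v,z)$ from $\nu$, a uniform $s\in\{1,\dots,L\}^n$, and a
uniform $g\in\Gamma$. Give bidder $i$ the value representing $(v_i,s_i,z_i+g_i)$.

An active line $\ell$ of bidder $i$ has one \emph{copy} for each pair
$(g,s_{-i})$. The copy has cap $c(\ell)$ and weight
$r^*=r(\ell)/(|\Gamma|L^{n-1})$. On every copy with infinite cap, add an atom of
mass $r^*/M$ at bidder $i$'s value $M$. The resulting measure is $\mu$.
\end{definition}

All these copies are distinct lines, by Lemma~\ref{lem:shifts}(a).

\subsection{Revenue under the hard prior}

\begin{lemma}\label{lem:randomized}
The prior $\mu$ satisfies $\Rev\ge B_0+\beta H$.
\end{lemma}

\begin{proof}
On a copy with finite cap $c$, serve the bidder with probability $\beta$ at all
values at least $c$. On a copy with infinite cap, serve her with probability $1$
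at $M$ only. On all other lines, do not serve her. This rule is monotone, and it
earns $B_0+\beta H$.

We check feasibility. If some bidder has value $M$, no other bidder's line
through the profile is a copy, so at most one bidder is served. Otherwise, write
the profile as $(v,s,z)$. If $z\in Z+g$ for some $g\in\Gamma$, only copies with
shift $g$ pass through it, by Lemma~\ref{lem:shifts}(a).
Lemma~\ref{lem:labels}(b) then leaves at most $k+1$ bidders with positive
allocation. If $z$ lies in no $Z+g$, each shift contributes at most one line
through $z$, and Lemma~\ref{lem:shifts}(b) gives the same bound. In both cases
the total allocation is at most $(k+1)\beta=k$.
\end{proof}

\begin{lemma}\label{lem:deterministic}
The prior $\mu$ satisfies
\[
  \DRev\le(1+\delta)\bigl[B_0+\delta H+(k+\delta)\E[\Phi]\bigr]
  +\frac{2nB_0\max V}{M}.
\]
\end{lemma}

\begin{proof}
Fix a deterministic auction. The added atoms have total mass $B_0/M$. Payments
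below $M$ at these atoms contribute at most the last term, and we disregard them
from now on. Every remaining payment is collected on a copy. Since the auction
posts one price on each line, a copy with infinite cap contributes at most
$(1+\delta)r^*$. These copies contribute at most $(1+\delta)B_0$ in total.

Consider a copy with finite cap $c$. Let $j$ be the number of sublevels of $c$ at
which its bidder wins for every label. We claim that the copy contributes at
most
\begin{equation}\label{eq:copy}
  (1+\delta)\,r^*\,\frac{j+1}{L}.
\end{equation}
A price below level $c$ earns at most $(1+\delta)r^*$ and gives $j=L$. A price
in sublevel $s$ of level $c$ earns at most $(1+\delta)r^*(L-s+1)/L$ and gives
$j\ge L-s$. A higher price earns nothing. This proves the claim.

For levels $v$ and sublevels $s$, define a set $A_{v,s}$ of axis-parallel lines
in $\mathbb Z_m^n$. A line of direction $i$ belongs to it if bidder $i$ wins at
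$(v,s,z)$ for every $z$ on the line. The auction is deterministic and has $k$
units, so no $k+1$ lines of $A_{v,s}$ meet. Let $y_i(v,s)$ be the numbers given
by Lemma~\ref{lem:shifts}(c).

Write $\lambda(\ell)\in\mathcal L$ for the line obtained from $\ell$ by
forgetting levels. The sum of $r^*j/L$ over all copies with finite caps is
\[
  \sum_v\frac1{L^n}\sum_s\sum_i\sum_{\ell\in\mathcal E_i(v)}
  r(\ell)\,\frac{|\{g\in\Gamma:\lambda(\ell)+g\in A_{v,s}\}|}{|\Gamma|}.
\]
By~\eqref{eq:weights}, this is at most
\[
  \sum_v\Phi(v)\P(X=v)\,\frac1{L^n}\sum_s\sum_iy_i(v,s)\le(k+\delta)\E[\Phi].
\]
The sum of $r^*/L$ over the same copies is $\delta H$. Summing~\eqref{eq:copy}
finishes the proof.
\end{proof}

\begin{proposition}\label{prop:lift}
If an $n$-bidder template has ratio $\rho$, then for every $\eta>0$ there is a
finitely supported $n$-bidder prior with $\DRev/\Rev\le\rho+\eta$.
\end{proposition}

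\begin{proof}
By Lemma~\ref{lem:finite}, we may assume that the template has finitely many
levels. We may also assume $k\E[\Phi]<\beta H$, since otherwise $\rho\ge1$. As
$L,M\to\infty$, the bound on $\DRev/\Rev$ from the preceding two lemmas tends to
\[
  \frac{B_0+k\E[\Phi]}{B_0+\beta H}\le\frac{B+k\E[\Phi]}{B+\beta H}=\rho.
  \qedhere
\]
\end{proof}

\subsection{A matching deterministic auction}

Fix multipliers $u_1,\dots,u_n\in(0,1)$, and call $u_iv_i$ the \emph{score} of
bidder $i$. Suppose $n>k$, and let $S_i$ be the $k$th highest score among the
other bidders. Bidder $i$ is \emph{admitted} if $u_iv_i>S_i$. The auction
$\mathcal A_u$ offers an admitted bidder the price that maximizes revenue on her
line among all $t\in V_i$ with $u_it>S_i$.

The price does not depend on her own bid, and at most $k$ bidders are admitted.
Thus $\mathcal A_u$ is a feasible deterministic truthful auction. With equal
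multipliers it is Ronen's auction, up to ties. Our analysis balances a fixed
price against the payments of the optimal auction at a random threshold, an
approach that comes from the single-item analyses in~\cite{DFK11,CHLW11}.

\begin{proposition}\label{prop:auction}
Every prior satisfies $\DRev\ge\beta(1-e^{-1/\beta})\Rev$.
\end{proposition}

\begin{proof}
If $n\le k$, posting the optimal price on every line earns $\Rev$. Assume $n>k$,
and let $(x,p)$ be an optimal randomized auction.

Fix $u$ and a line of bidder $i$ containing an admitted value. Let $t_0$ be its
lowest admitted value. The price $t_0$ collects at least $S_i/u_i$ from every
admitted value. Alternatively, take the random price in~\eqref{eq:payment} and
raise it to $t_0$ whenever it is lower. This collects at least $p_i(v)$ in
expectation from every admitted value. The optimal price earns at least the
average of these two revenues with weights $u_i$ and $1-u_i$. Hence
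$\mathcal A_u$ earns at least the integral, under the prior, of
\begin{equation}\label{eq:pointwise}
  \sum_i\one_{\{u_iv_i>S_i\}}\bigl[S_i+(1-u_i)p_i(v)\bigr].
\end{equation}

Put $\bar u=1-e^{-1/\beta}$. Draw the $u_i$ independently with density
$h(u)=\beta/(1-u)$ on $(0,\bar u)$. Fix $v$; the expectations below are over $u$.
The scores are almost surely distinct. If $S$ is the $(k+1)$st highest score,
exactly $k$ bidders are admitted, and each of them has $S_i=S$. Since $S_i$ is
independent of $u_i$,
\[
  \E\bigl[(1-u_i)\one_{\{u_iv_i>S_i\}}\bigr]
  =\beta\bar u-\frac{\beta}{v_i}\E[\min\{S_i,\bar uv_i\}].
\]
Using $p_i\le v_ix_i$, we see that the expectation of~\eqref{eq:pointwise} is at
least
\begin{equation}\label{eq:balance}
  \beta\bar u\sum_ip_i(v)+k\E[S]-\beta\sum_ix_i(v)\E[\min\{S_i,\bar uv_i\}].
\end{equation}

It remains to bound the last sum. Let $q_i(s)$ be the probability that exactly
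$k$ of the other scores exceed $s$. The event $S\le s<S_i$ occurs precisely when
this happens and $u_iv_i\le s$. Since $h$ is increasing,
$\P(u_i\le w)\le wh(w)$ for $w<\bar u$. Therefore
\begin{align*}
  \E[\min\{S_i,\bar uv_i\}]
  &\le\E[S]+\int_0^{\bar uv_i}q_i(s)\,\P(u_i\le s/v_i)\,ds\\
  &\le\E[S]+\int_0^{\bar uv_i}s\,q_i(s)\,\frac{h(s/v_i)}{v_i}\,ds\\
  &=\E[S]+\E\bigl[S\one_{\{u_iv_i=S\}}\bigr].
\end{align*}
Multiply by $x_i(v)$ and sum. As $\sum_ix_i(v)\le k$ and $x_i(v)\le1$, the result
is at most $(k+1)\E[S]$. Since $\beta(k+1)=k$, expression~\eqref{eq:balance} is
at least $\beta\bar u\sum_ip_i(v)$. The average revenue of $\mathcal A_u$ is thus
at least $\beta\bar u\Rev$, and some fixed $u$ attains this bound.
\end{proof}

\subsection{Parameter choice and the main theorem}

The leading term in Lemma~\ref{lem:large} is smallest at $\zeta=1-1/e$, where it
equals $1-1/e$. In Lemma~\ref{lem:small}, the choice
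\begin{equation}\label{eq:parameters}
  n=2k+2,\qquad d=4k+3
\end{equation}
makes the constraint $nd\le(k+1)(2n+d-1)$ an equality. Table~\ref{tab:bounds}
lists some of the resulting bounds.

\begin{table}[htbp]
\centering
\begin{tabular}{@{}ccc@{}}
\toprule
Supply & Lower bound on $\rho_k$ & Upper bound on $\rho_k$\\
\midrule
$k=1$ & $0.622$ (from~\cite{CHLW11}) & $0.731$\\
$k=2$ & $0.517$ & $0.703$\\
$k=10$ & $0.606$ & $0.675$\\
$k\to\infty$ & $1-1/e$ & $1-1/e$\\
\bottomrule
\end{tabular}
\caption{Bounds on the worst-case ratio}
\label{tab:bounds}
\end{table}

\begin{theorem}\label{thm:main}
For every $k\ge1$,
\[
  \frac{k}{k+1}\bigl(1-e^{-1-1/k}\bigr)\le\rho_k
  \le\frac{8k^2+9k+2}{12k^2+12k+2}.
\]
Moreover, $\rho_k\le1-1/e+O(k^{-1/2})$, and hence $\rho_k\to1-1/e$. For a single
item, the infimum of $\DRev/\Rev$ is at most $19/26$ with four bidders and at
most $16/21$ with three.
\end{theorem}

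\begin{proof}
The lower bound is Proposition~\ref{prop:auction}, and it tends to $1-1/e$. For
the upper bounds, apply Proposition~\ref{prop:lift} to three templates.
Lemma~\ref{lem:large} with $\zeta=1-1/e$ gives $1-1/e+O(k^{-1/2})$.
Lemma~\ref{lem:small} with~\eqref{eq:parameters} gives
\[
  \frac{(2k+2)(2k+1)+k(4k+3)}{(2k+2)(2k+1)+2k(4k+3)}
  =\frac{8k^2+9k+2}{12k^2+12k+2}.
\]
At $k=1$, this uses four bidders and equals $19/26$. Finally,
Lemma~\ref{lem:small} with $(k,n,d)=(1,3,10)$ gives $16/21$.
\end{proof}

\section*{AI Disclosure}

This paper was written by an AI system. Its proofs do not rely on computer
calculations, and they have not been independently verified.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:finite}}\label{app:finite}

\begin{proof}
Let $V=\{(1+\varepsilon)^j:0\le j\le J\}$, and let $\widehat X_i$ be the largest
element of $V$ not exceeding $X_i$. Define
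\[
  \widehat a_i=\E[a_i\mid\widehat X],\qquad
  \widehat\Phi=\E[\Phi\mid\widehat X],\qquad
  \widehat b_i=\E\bigl[b_i+a_i(X_i-\widehat X_i)\mid\widehat X_{-i}\bigr].
\]
Condition~\eqref{eq:T1} is preserved because $\widehat X_i\le X_i$.

For $t\in V$, the events $X_i\ge t$ and $\widehat X_i\ge t$ coincide, and
\[
  a_iX_i\one_{\{X_i\ge t\}}
  \le a_i\widehat X_i\one_{\{\widehat X_i\ge t\}}+a_i(X_i-\widehat X_i).
\]
Conditioning~\eqref{eq:T2} on $\widehat X_{-i}$ therefore proves it for the new
template at these $t$. For $t$ between two levels, it follows from the inequality
at the next level. For $t>\max V$, its left-hand side is zero.

Let $\varepsilon\to0$ and $(1+\varepsilon)^J\to\infty$. Since
$0\le a_i(X_i-\widehat X_i)\le\Phi$, dominated convergence gives
$\widehat B\to B$ and $\widehat H\to H$. Also, $\E[\widehat\Phi]=\E[\Phi]$. The
ratios therefore converge.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:labels}}\label{app:labels}

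The labels have two parts. The second is a parity version of the device that
Hodkinson and Otto~\cite{HO03} use to remove unwanted cliques from hypergraph
covers.

\begin{proof}
\emph{Secret shares.} Identify $V\cup\{\infty\}$ with a cyclic group. Given
$(X,C)$, draw independently for each $i$ uniformly random shares
$(\sigma_{ij})_{j\ne i}$ with sum $C_i$. Give $\sigma_{ij}$ to bidder $j$. Let
$\nu_0$ be the resulting distribution of levels and shares.

A line of bidder $i$ determines $C_i$, which we take as its cap. The shares of
$C_i$ depend on $(X,C)$ only through $C_i$. For $j\ne i$, the line omits the
share $\sigma_{ji}$, so the visible shares of $C_j$ are uniform and independent
of $(X,C)$. Thus (a) holds for $\nu_0$. By Lemma~\ref{lem:caps}(a), property (b)
holds at every profile in the support of $\nu_0$.

\emph{Parity checks.} A \emph{check} is a pair $(Q,I)$, where $Q$ is a profile of
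levels and shares with $\nu_0(Q)=0$, and $I$ is a set of three bidders. For each
check, bidder $j$ receives a vector $\xi_j^{Q,I}\in\mathbb F_2^I$. Its
coordinates must sum to zero, and its $j$th coordinate must be zero if $j\in I$.
Let $U$ be the uniform distribution on all such assignments $\xi$. For $i\in I$,
put
\[
  Y_i^{Q,I}=\sum_{j=1}^n(\xi_j^{Q,I})_i.
\]
This bit does not depend on $\xi_i$. For each $j\ne i$, it is uniform under $U$
given $\xi_{-j}$. In addition,
\begin{equation}\label{eq:parity}
  \sum_{i\in I}Y_i^{Q,I}=0.
\end{equation}

For a profile $P$ of levels and shares, define
\[
  \Lambda_i(P_{-i},\xi_{-i})
  =\prod_{(Q,I):\ i\in I,\ Q_{-i}=P_{-i}}2\cdot\one_{\{Y_i^{Q,I}=1\}},
\]
and set
\[
  \nu(P,\xi)=\nu_0(P)\,U(\xi)\prod_i\Lambda_i(P_{-i},\xi_{-i}).
\]
Suppose $\nu_0(P)>0$. Every check has $Q\ne P$, so $Q_{-i}=P_{-i}$ for at most one
$i$. Each check thus contributes at most one factor to $\prod_i\Lambda_i$, and
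different checks use independent vectors. If we average over $\xi_j$, all factors
belonging to $\Lambda_i$ with $i\ne j$ average to $1$. Hence
\begin{equation}\label{eq:marginal}
  \sum_{\xi_j}\nu(P,\xi)=\nu_0(P)\,U(\xi_{-j})\,\Lambda_j(P_{-j},\xi_{-j}).
\end{equation}
The multiplier of $\nu_0(P)$ is constant along a line of bidder $j$, and it sums
to $1$ over $\xi_{-j}$. So $\nu$ is a probability distribution and satisfies (a),
with each line inheriting the cap of its underlying line.

Finally, consider any profile $(Q,\xi)$. If $\nu_0(Q)>0$, property (b) is
inherited from $\nu_0$. Suppose $\nu_0(Q)=0$ and three bidders, forming a set $I$,
have active lines through $(Q,\xi)$. By~\eqref{eq:marginal}, $Y_i^{Q,I}=1$ for all
three, contradicting~\eqref{eq:parity}. At most $2\le k+1$ active lines therefore
pass through such a profile.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:shifts}}\label{app:shifts}

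We use the following case of the container theorem of Saxton and
Thomason~\cite[Corollary~3.6]{ST15}; see also~\cite{BMS15}. It is obtained by
taking their parameter $\tau$ to be a large constant multiple of $\Delta^{-1/k}$.
A vertex set is \emph{independent} if it contains no edge.

\begin{theorem}[Containers]\label{thm:containers}
For all integers $k,D\ge1$ and every $\varepsilon>0$, there are constants $K$ and
$\Delta_0$ with the following property. Suppose a $(k+1)$-uniform hypergraph has
$W$ vertices and average degree $\Delta\ge\Delta_0$, and any two vertices lie in
at most $D$ common edges. Then there is a family of at most
$\exp(KW\Delta^{-1/k}\log\Delta)$ vertex sets, called containers, such that every
independent set lies in a container and every container spans at most an
$\varepsilon$ fraction of the edges.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:shifts}]
Choose $\eta\in(0,1)$ with $(k+2n\eta)/(1-\eta)\le k+\delta$, and fix $\gamma$
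with $1/(k+1)<\gamma<1/k$. Draw $N=\lceil m^{n-1-\gamma}\rceil$ independent
uniform shifts $g^1,\dots,g^N\in\mathbb Z_m^n$. Implicit constants below are
independent of $m$.

\emph{Deleting shifts.} Call an index $\alpha$ \emph{bad} if either of the
following holds:
\begin{enumerate}
\item a line of $\mathcal L+g^\alpha$ meets $Z+g^{\alpha'}$ for some
$\alpha'\ne\alpha$;
\item a point on a line of $\mathcal L+g^\alpha$ also lies on lines of
$\mathcal L+g^{\alpha'}$ for $k+1$ other indices $\alpha'$.
\end{enumerate}
A uniformly shifted line contains a given point with probability $m^{1-n}$. The
first event therefore has probability $O(Nm^{1-n})=O(m^{-\gamma})$. The lines of
$\mathcal L+g^\alpha$ contain $O(m)$ points, so the second event has probability
\[
  O\bigl(m(Nm^{1-n})^{k+1}\bigr)=O\bigl(m^{1-\gamma(k+1)}\bigr).
\]
Both bounds tend to zero. By Markov's inequality, with probability $1-o(1)$ at
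most $\eta N$ indices are bad. Let $\Gamma$ consist of the shifts with good
indices. These shifts are distinct and satisfy (a) and (b).

\emph{Counting lines in containers.} Form a hypergraph whose vertices are the
$nm^{n-1}$ axis-parallel lines of $\mathbb Z_m^n$. Its edges are the sets of $k+1$
lines through a common point. There are $\binom n{k+1}m^n$ edges, every vertex
has degree $\binom{n-1}km$, and any two vertices lie in at most $2^n$ common
edges. Theorem~\ref{thm:containers} gives
\[
  \exp\bigl(O(m^{n-1-1/k}\log m)\bigr)=\exp(o(N))
\]
containers, each spanning at most $\eta m^n$ edges.

For a container $\mathcal C$, let $d_i(\mathcal C)$ be the fraction of the lines
of direction $i$ that it contains. At most $\eta m^n$ points lie on more than $k$
of its lines. Averaging the number of its lines through a point gives
\[
  \sum_id_i(\mathcal C)\le k+n\eta.
\]
For fixed $\lambda\in\mathcal L$ of direction $i$, the lines $\lambda+g^\alpha$
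are independent and uniform in that direction. By Hoeffding's inequality, more
than $(d_i(\mathcal C)+\eta)N$ of them lie in $\mathcal C$ with probability at
most $\exp(-2\eta^2N)$. A union bound shows that, with probability $1-o(1)$, this
happens for no pair $(\mathcal C,\lambda)$.

Fix an outcome with this property and with $|\Gamma|\ge(1-\eta)N$. Any set $A$
as in (c) is independent, so it lies in some container $\mathcal C$. The numbers
\[
  y_i=\frac{d_i(\mathcal C)+\eta}{1-\eta}
\]
then satisfy (c).
\end{proof}

\end{document}
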